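\documentclass[onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\err}{err}
\let\P\relax
\DeclareMathOperator{\P}{P}

\title{Universal Compressed Sensing with Gaussian Matrices\\ Is Computationally Hard at Every Rate Below One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A memoryless source can be recovered from Gaussian linear measurements as soon as the sampling rate exceeds its information dimension. Jalali and Poor showed that the decoder need not even know the source. Their decoder searches an exponentially large set, and it has remained open whether a polynomial-time decoder can give the same guarantee.

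We give a negative answer, under hardness assumptions for learning with errors (LWE). Assume that no single polynomial running time solves LWE with a $k$-sparse secret for every constant $k$. Then there are memoryless sources on $[0,1]$, of arbitrarily small information dimension, that no polynomial-time decoder recovers with vanishing error at \emph{any} sampling rate below one. The source does not depend on the blocklength, the decoder may know it, and the measurements are noiseless. With inverse-polynomial noise, each fixed polynomial running time already fails on a finite-alphabet source. Under a second assumption, which follows from subexponential worst-case hardness of lattice problems, we prove an inverse-polylogarithmic error floor that the decoder of Jalali and Poor beats. The main tool is an unconditional planting result, which hides an LWE instance in a Gaussian matrix while keeping the source alphabet of constant size.
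\end{abstract}

\section{Introduction}

Suppose that $n$ samples $X^n$ of a stationary source are observed only through $Y^m=AX^n$, where $A\in\R^{m\times n}$ has independent standard Gaussian entries and $m<n$. Compressed sensing (CS) asks how small the rate $m/n$ can be if $X^n$ is to be estimated with vanishing error per sample.

When computation is free, the answer is governed by the information dimension (ID) of the source. Wu and Verd\'u \cite{WV} established this for memoryless discrete-continuous mixtures. Jalali and Poor \cite{JP} extended the ID to stationary processes and introduced minimum entropy pursuit (MEP). They proved that MEP recovers every $\psi^*$-mixing source on $[0,1]$ at any rate above its upper ID, with no knowledge of its law. Gutman and \'Spiewak \cite{GS} proved a matching converse under a regularity condition.

The goal of \cite{JP} was a universal decoder that can be implemented, as the Lempel--Ziv algorithm can in data compression. Its Lagrangian form of MEP is a finite minimization, which Baron and coauthors approach by simulated annealing \cite{BD,ZBD}. No polynomial bound on the running time is known. Is there an efficient decoder that works at the ID? If not, does a small ID at least allow efficient recovery at \emph{some} rate below one?

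Statistical physics predicts a ``hard phase'' in which recovery is possible but approximate message passing (AMP) fails \cite{KMSSZ}. Such failure extends to all general first-order methods \cite{CMW}. Bounds for restricted algorithms do not settle the question, however: lattice basis reduction recovers discrete signals from a single noiseless measurement \cite{GKZ}, far below the threshold of AMP. Bounds for all efficient algorithms call for reductions. Brennan and Bresler \cite{BB} obtained them for robust and mixed variants of sparse regression. The closest result to ours is due to Gupte, Vafa and Vaikuntanathan \cite{GVV24}, who reduced lattice problems to sparse regression. Their instances either have ill-conditioned matrices or do not determine the signal. Dean and Goldsmith \cite{DG} proposed a reduction to decoding over Gaussian matrices with alphabets of superpolynomial size, which has since been questioned \cite{SS,Li}. We know of no reduction for the standard setting of a fixed source, an i.i.d.\ Gaussian matrix and a fixed rate.

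This paper gives such a reduction, from the learning with errors (LWE) problem \cite{Regev} with a sparse secret. It answers both questions in the negative. For every $d>0$ there is a memoryless source of upper ID at most $d$ whose threshold for efficient decoders is exactly one. Like all known results of this kind, ours are conditional, and the two assumptions we use are stated in Section~\ref{sec:lwe}.

Section~\ref{sec:back} fixes notation and background, and Section~\ref{sec:over} outlines the argument. Section~\ref{sec:sources} constructs the sources, and Section~\ref{sec:main} states the hardness theorems. The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:conc} lists what remains open.

\section{Background}\label{sec:back}

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\phi_a$ for the density of $\Nc(0,a)$. The letters $N,N'$ denote standard Gaussian variables or vectors, independent of everything else unless stated otherwise. The constant $C$ does not depend on $n$ and may change from line to line. The law of an $m\times n$ standard Gaussian matrix $A$ is $\mu$, and $\mu_v$ is this law conditioned on $Av=0$. If $m\le\delta n$ with $\delta<1$, the singular values of $A\sim\mu$ lie in $[\sqrt n/C,3\sqrt n]$ except with exponentially small probability \cite{Ver}.

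Let $\omega_d$ be one coordinate of a uniform unit vector in $\R^d$. Its density is at most $\sqrt d\,(1-\omega^2)^{(d-3)/2}$. Its even moments are at most those of $\Nc(0,1/d)$, so
\begin{equation}\label{eq:cos}
\E e^{s\omega_d^2}\le 2\qquad\text{for } s\le d/4 .
\end{equation}

For a matrix $G$ with $n'$ rows and at most $n'-m$ columns, define the random $m\times n'$ matrix
\[
\mathsf W(G,\nu)=\Sigma^{1/2}\Phi .
\]
Here $\Phi$ has uniformly random orthonormal rows, orthogonal to the columns of $G$, and $\Sigma$ is an independent $m\times m$ Wishart matrix with $\nu$ degrees of freedom. The law of $\mathsf W(G,\nu)$ depends on $G$ only through its column span. It is unchanged if independent Gaussian columns are appended to $G$. If $G$ is a single column $v$ and $\nu=n'-1$, it is the law of a Gaussian matrix conditioned to annihilate $v$.

\subsection{Decoders and information dimension}

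A decoder receives $A\sim\mu$ and $Y^m=AX^n+\sigma N$, and outputs $\hat X^n$. It works \emph{at rate $\delta$} if $m\le\delta n$. Its error is
\[
\err=\|\hat X^n-X^n\|/\sqrt n .
\]
As in \cite{JP}, it \emph{recovers} the source if $\err\to0$ in probability.

Algorithms are randomized Boolean circuits, so they may depend arbitrarily on $n$ and on the source. A circuit of size $s$ reads the first $s$ binary digits of each real input. An algorithm is \emph{efficient} if its size is polynomial in $n$. Two sequences of laws are \emph{indistinguishable} if every efficient test has advantage $o(1)$. As is customary \cite{BRST,GVV22}, we write reductions in real arithmetic. They use only linear algebra and sampling from explicit laws, and are carried out to polynomially many digits with negligible error in total variation.

For an i.i.d.\ source, the upper ID $\bar d_o(X)$ equals R\'enyi's upper information dimension of $X_1$ \cite[Proposition 1]{JP}. If the support of $X_1$ is covered by $2^{(d+o(1))b}$ intervals of length $2^{-b}$ as $b\to\infty$, we say that $X_1$ has \emph{box dimension at most $d$}. This implies $\bar d_o(X)\le d$. Box dimension is unchanged by invertible affine maps and is subadditive under sums.

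By \cite[Theorems 7--9]{JP}, MEP and Lagrangian-MEP recover any i.i.d.\ source on $[0,1]$ from $\lfloor\delta n\rfloor$ measurements if $\delta>\bar d_o(X)$. Lagrangian-MEP also tolerates noise $\sigma=n^{-c}$. It quantizes to $\lceil r\log\log n\rceil$ bits, where $r>1$ is a parameter. The last display in the proof of \cite[Theorem 8]{JP} gives, with probability tending to one,
\begin{equation}\label{eq:JP}
\err\le(\log n)^{-r/C},
\end{equation}
where $C$ does not depend on $r$.

\subsection{Learning with errors}\label{sec:lwe}

In \emph{$k$-sparse LWE} of dimension $l$ and noise $\beta$, the secret $w$ is uniform among the vectors in $\{0,1\}^l$ with $k$ ones. One observes independent samples
\[
(\theta,\ \ip{\theta}{w}+e \bmod 1),\qquad \theta\sim{\rm Unif}[0,1)^l,\quad e\sim\Nc(0,\beta^2).
\]

\begin{assumption}\label{as:sparse}
For every $c>0$ there is a $k\ge2$ such that, for all large $l$, no circuit of size $l^c$ finds the secret of $k$-sparse LWE with noise $l^{-c}$ with probability at least $l^{-c}$.
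\end{assumption}

This is the analogue, modulo one, of the conjectured hardness of learning sparse parities with noise \cite{Val}. The problem is also a noisy, many-sample form of planted $k$-SUM \cite{ASSVV}. The algorithms we know take time $l^{\Omega(k)}$, and the assumption asks only that the exponent be unbounded. For growing $k$, sparse-secret LWE is as hard as ordinary LWE of comparable secret entropy \cite{GVV22}. For constant $k$ we know of no reduction from a worst-case problem, so we also consider a second assumption.

In \emph{continuous LWE} (CLWE) \cite{BRST} of dimension $l$, frequency $\gamma$ and noise $\beta$, the secret $w$ is a unit vector. The samples are
\[
(g,\ \gamma\ip{g}{w}+e\bmod 1),\qquad g\sim\Nc(0,I_l),\quad e\sim\Nc(0,\beta^2).
\]
In both problems the second entry of a sample is its \emph{label}. \emph{Null samples} have independent uniform labels.

\begin{assumption}\label{as:clwe}
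There is an $\epsilon_0>0$ such that, for every $c>0$ and all large $l$, no circuit of size $2^{l^{\epsilon_0}}$ has advantage $2^{-l^{\epsilon_0}}$ in distinguishing null samples from CLWE samples with a uniform secret, $\gamma=l$ and $\beta=l^{-c}$.
\end{assumption}

Assumption~\ref{as:clwe} follows from subexponential hardness of ordinary LWE with polynomial moduli \cite{GVV22}. It also follows from subexponential quantum hardness of approximating worst-case shortest vector problems within polynomial factors \cite{BRST}.

\section{Overview of results}\label{sec:over}

Theorem~\ref{thm:finite} shows that every polynomial running time fails on some finite-alphabet source. Theorem~\ref{thm:main} gives one source on which all efficient decoders fail, without noise. Both use Assumption~\ref{as:sparse}. Theorem~\ref{thm:lattice} gives a slowly vanishing error floor under Assumption~\ref{as:clwe}.

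The reduction turns $n$ LWE samples into the rows of a nearly Gaussian matrix $G$. The labels reveal the unknown vector $v=Gw$ modulo a small number $h$. This suffices to compute a vector $r$ such that $x=r+v$ lies on the grid $h\mathbb Z^n$. If $Av=0$, the measurements $Ax=Ar$ can be computed without knowing $x$. A decoder that estimates $x$ then reveals $v$, and hence $w$.

The difficulty is that $A$ and $x$ must look independent. This is easy when $1/h$ is a power of $\log n$, because a Gaussian variable modulo $h$ is then uniform up to a negligible error (Proposition~\ref{prop:level}). For a fixed source, $h$ is constant. Each coordinate then carries a constant error, and $n$ such errors are easily detected.

We remove their effect by planting a second vector $z$, close to the row space of $A$, such that $v+z$ is exactly Gaussian and independent of $x$. This is the relation that holds between the error and the residual at a fixed point of AMP \cite{BM}. A second moment computation shows that the resulting law of $(x,A)$ is contiguous to the independent one (Proposition~\ref{prop:plant}). The idea of planting a structure without changing typical behavior is known as quiet planting \cite{KZ}.

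\section{Nearly Gaussian sources of small ID}\label{sec:sources}

\subsection{A finite-alphabet source}\label{sec:finite}

Fix $\alpha\in(0,1)$ and an integer $k\ge2$, and let $T$ be a large constant. We write $o_T(1)$ for quantities that tend to zero as $T\to\infty$ with $\alpha$ and $k$ fixed.

\begin{lemma}\label{lem:f}
There are a number $h_0>0$ and a continuous, symmetric, compactly supported density $f$ of variance one with the following properties: $f(0)>0$, $f\le(1+o_T(1))\phi_1$, and $g\bmod h_0$ is uniform when $g\sim f$.
\end{lemma}
\begin{proof}
Condition a standard Gaussian to lie in $[-T,T]$ and add an independent uniform variable on $[-T^{-2}/2,T^{-2}/2]$. The sum is uniform modulo $T^{-2}$. Its density is supported in $[-T-1,T+1]$ and is at most $(1+O(1/T))\phi_1$. Its variance is $1+O(T^{-4})$. Rescaling to variance one changes the density bound by a factor $1+O(T^{-2})$.
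\end{proof}

Let $F$ be the density of $\sqrt{\alpha/k}\,(g_1+\dots+g_k)$ for independent $g_j\sim f$. Put
\[
h=h_0\sqrt{\alpha/k},\qquad \Lambda=(\sup f/\phi_1)^k=1+o_T(1).
\]
Then $F\le\Lambda\phi_\alpha$. Take independent $V\sim\Nc(0,\alpha)$ and $Z\sim\Nc(0,1-\alpha)$, and set
\[
R=-\frac{\alpha}{1-\alpha}Z+TN,\qquad \tilde x=R+V,\qquad \xi=V+Z .
\]
Thus $\xi\sim\Nc(0,1)$ is independent of $\tilde x\sim\Nc(0,S^2)$, where $S^2=T^2+\alpha/(1-\alpha)$. Given these variables, call the sample \emph{active} with probability
\[
\ind\{|R|\le T^2\}\,\frac{F(V)}{\Lambda\phi_\alpha(V)},
\]
and \emph{frozen} otherwise. Define
\[
(v,z)=\begin{cases}(V,Z)&\text{if the sample is active,}\\ (0,\xi)&\text{if it is frozen.}\end{cases}
\]
A sample is active with probability $p=\P(|R|\le T^2)/\Lambda=1-o_T(1)$. Given that it is active, $v$ has density $F$ and is independent of $(R,z)$. In both cases $v+z=\xi$. Therefore
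\begin{equation}\label{eq:mom}
\E vz=0,\qquad \delta_1:=\E v^2=p\alpha,\qquad \delta_2:=\E z^2=1-\delta_1 .
\end{equation}

Let $\lfloor\cdot\rceil$ denote rounding to the nearest multiple of $h$. Let $Q$ denote this rounding followed by clipping to a bounded interval. Since $\tilde x$ is bounded on active samples, we can choose the interval so that they are never clipped. Our source is i.i.d.\ with the law of $Q(\tilde x)$.

\subsection{Planting in a Gaussian matrix}

Take $n$ independent samples as above. From now on $\tilde x,\xi,v,z$ are vectors in $\R^n$, and $I$ is the set of active coordinates. Let $m=\lfloor\delta_1n\rfloor$, and let $t=n^{-c_0}$ for a constant $c_0\ge1$. Let $\Ec$ be the event that
\begin{gather*}
\|v\|^2-m\in[0,1],\qquad \|z\|^2-(n-m)\in[3,4],\qquad |\ip vz|\le t,\\
|I^c|+\|z_{I^c}\|^2\le\eta n,\qquad \|\tilde x\|^2\le2T^2n,
\end{gather*}
where $\eta=\E[(1+\xi_1^2)\ind\{1\notin I\}]+1/T=o_T(1)$.

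Let $\tilde z$ be the projection of $z$ on $v^\perp$, let $\lambda$ be a uniform unit vector in $\R^m$, and let $W\sim\mu_v$. With $\vartheta=\sqrt{1-n^{-2}}$, define
\begin{equation}\label{eq:Astar}
A^*=\vartheta\lambda\tilde z^\top+\big(I_m-(1-n^{-1})\lambda\lambda^\top\big)W .
\end{equation}
Thus $A^*v=0$, and $\lambda^\top A^*$ is close to $z^\top$. Both $v$ and $z$ are correlated with $\tilde x$. Nevertheless, the pair $(\tilde x,A^*)$ inherits every high-probability property of an independent pair.

\begin{proposition}\label{prop:plant}
Let $T$ be sufficiently large, depending on $\alpha$ and $k$. Then, for all large $n$, $\P(\Ec)\ge t\,n^{-3/2}/C$. Moreover, the law of $(\tilde x,A^*)$ given $\Ec$ has a density with respect to $\Nc(0,S^2I_n)\otimes\mu$ whose $L^2$ norm is at most $C$.
\end{proposition}

\subsection{Sources that imitate noise}

For an integer $D\ge1$, let $X_D$ be a standard Gaussian rounded to the nearest multiple of $1/D$ and clipped to $[-D,D]$. It takes at most $3D^2$ values. Let $U_D$ be uniform on $[-\frac1{2D},\frac1{2D}]$. When a matrix acts on such a variable, we mean a vector of $n$ independent copies. Different terms of a sum are independent.

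\begin{proposition}\label{prop:level}
Under either assumption there is an integer $K\ge3$ such that the following holds for all $\delta<1$, all $c\ge1$ and all large $n$. If $m\le\delta n$, $(\log n)^K\le D\le n^c$ and $D^{-c}\le\beta\le1$, then no circuit of size $n^c$ distinguishes
\[
\big(A,\ A(X_D+\beta N)\big)\quad\text{from}\quad\big(A,\ A(N'+U_D+\beta N)\big)
\]
with advantage $n^{-c}$.
\end{proposition}

So a small Gaussian component can be traded for a much larger one, and the trade can be repeated. For an integer $L\ge2K+9$, define
\[
X^\flat=\sum_{j\ge2}s_jX_{D_j},\qquad s_j=(j!)^{-L},\quad D_j=j^{2K}.
\]
The terms with $j\le J$ take at most $3^J(J!)^{4K}$ values together, and the remaining terms sum to at most $s_J$ in absolute value. Hence $X^\flat$ has box dimension at most $4K/L$.

Put $j_0=\lceil\sqrt{\log n}\rceil$, and let $X^{\rm deep}$ be the sum of the terms with $j\ge j_0$. For large $n$,
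\begin{equation}\label{eq:deep}
|X^{\rm deep}|\le2^{-\sqrt{\log n}},\qquad s_{j_0}=n^{-o(1)} .
\end{equation}

\begin{proposition}\label{prop:noise}
Under either assumption and at any rate $\delta<1$, the pair $(A,AX^{\rm deep})$ is indistinguishable from $(A,A(X^*+s_{j_0}N))$. Here $X^*$ is an efficiently samplable vector independent of $(A,N)$.
\end{proposition}
\begin{proof}
Consider a test of size $n^c$, and let $J=\lceil n^{c+1}\rceil$. Replace the terms with $j>J$ by $s_{J+1}N$. With probability $1-o(1)$, this moves every measurement by less than $2^{-J}$. Given the signal, the measurements are Gaussian, and their standard deviation exceeds $1/n$ with probability $1-o(1)$. So the digits read by the test change with probability $o(1)$.

Now, for $j=J,J-1,\dots,j_0$ in turn, replace $X_{D_j}$ by a fresh Gaussian vector plus $U_{D_j}$. The Gaussian vector from the previous step plays the role of $\beta N$ in Proposition~\ref{prop:level}, with $\beta=(j+1)^{-L}\ge D_j^{-L}$. All other terms can be sampled by the test. Each step therefore changes the acceptance probability by at most $n^{-c-2}$. The last step creates the term $s_{j_0}N$.
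\end{proof}

\section{Hardness of universal CS}\label{sec:main}

\subsection{Finite alphabets}

Finite-alphabet sources have ID zero, so Lagrangian-MEP recovers all of them at every positive rate, also in the presence of small noise. No decoder with a fixed polynomial running time does this at any rate below one.

\begin{theorem}\label{thm:finite}
Let Assumption~\ref{as:sparse} hold, and let $\delta<1$ and $c>0$. There are an i.i.d.\ source with a finite alphabet in $[0,1]$ and an $\epsilon>0$ such that every decoder of size $n^c$, at rate $\delta$ and with noise $\sigma=n^{-c}$, satisfies
\[
\limsup_{n\to\infty}\P(\err\le\epsilon)<1 .
\]
\end{theorem}

Some noise is needed here, because of the lattice algorithm of \cite{GKZ}. For general sources it is not.

\subsection{One source and noiseless measurements}

The following is our main result.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{as:sparse} hold, and let $d>0$. There is an i.i.d.\ source $X$ on $[0,1]$ with $\bar d_o(X)\le d$ that no efficient decoder recovers from noiseless Gaussian measurements at any rate $\delta<1$.
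\end{theorem}

\begin{remark}
Matrix inversion succeeds when $m=n$. The threshold of this source is therefore exactly one for efficient decoders, and at most $d$ for MEP. The gap is tied to the Gaussian ensemble. With spatially coupled matrices and a known i.i.d.\ source, AMP attains arbitrarily small error at every rate above the upper ID \cite{DJM}.
\end{remark}

Under the assumption with worst-case support, we obtain a floor that vanishes slowly.

\begin{theorem}\label{thm:lattice}
Let Assumption~\ref{as:clwe} hold, and let $d>0$. There are an i.i.d.\ source $X$ on $[0,1]$ with $\bar d_o(X)\le d$ and a constant $a$ such that every efficient decoder, given noiseless Gaussian measurements at any rate $\delta<1$, satisfies
\[
\P\big(\err\le(\log n)^{-a}\big)\to0 .
\]
\end{theorem}

Comparing these theorems with \cite[Theorems 7 and 8]{JP} and with \eqref{eq:JP} gives the following.

\begin{corollary}
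Let $m=\lfloor\delta n\rfloor$ with $0<\delta<1$. Under Assumption~\ref{as:sparse}, there is an i.i.d.\ source for which no efficient algorithm finds a minimizer of MEP, or of Lagrangian-MEP, with probability tending to one. Under Assumption~\ref{as:clwe}, the same holds for Lagrangian-MEP with any sufficiently large $r$.
\end{corollary}

\section{Proofs}\label{sec:proofs}

We need two auxiliary lemmas, which are proved in the Appendix. The second uses the Hermite expansion argument of Diakonikolas, Kane and Stewart \cite{DKS}.

\begin{lemma}[Local estimates]\label{lem:local}
Let $y_1,\dots,y_n\in\R^j$ be i.i.d., with a law that is at least $\kappa_0$ times Lebesgue measure on $[-\kappa_0,\kappa_0]^j$ for some $\kappa_0>0$. Regard $\Gamma_n=\sum_iy_iy_i^\top$ as a vector in $\R^d$, where $d=j(j+1)/2$.
\begin{enumerate}
\item[(a)] For every measurable $H:\R^d\to[0,1]$, we have $\E H(\Gamma_n)\le Cn^{-d/2}\int H+Ce^{-n/C}$, where $C$ depends only on $j$ and $\kappa_0$.
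\item[(b)] If $\E\|y_1\|^4<\infty$, then $\P(\Gamma_n-\E\Gamma_n\in B)\ge n^{-d/2}{\rm vol}(B)/C$ for all large $n$ and all measurable subsets $B$ of a fixed ball.
\end{enumerate}
\end{lemma}

\begin{lemma}[Hiding columns]\label{lem:hide}
Let $G$ have $l$ columns and independent rows. Suppose that the first $j$ entries of row $i$ have density $\psi_i\le1+\chi_i$ with respect to $\Nc(0,I_j)$, and have the same moments of order less than $s$ as $\Nc(0,I_j)$. Suppose that all other entries are independent standard Gaussians. Let $\Omega$ be a uniform $l\times l$ orthogonal matrix, and let $O$ be its upper left $j\times j$ corner. Then the density $\Lc$ of $G\Omega$ with respect to the standard Gaussian law satisfies
\[
\|\Lc\|_{L^2}^2\le\E\prod_i\big(1+\chi_i\|O\|^s\big).
\]
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:plant}}

The last two conditions in $\Ec$ fail with exponentially small probability. The bound on $\P(\Ec)$ thus follows from \eqref{eq:mom} and Lemma~\ref{lem:local}(b), applied to the pairs $(v_i,z_i)$.

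Let primes denote a second copy of $(\xi,v,z,I,\lambda)$, conditionally independent of the first given $\tilde x$. Define:
\begin{itemize}
\item $a$, the cosine of the angle between $v$ and $v'$;
\item $\zeta,\zeta'$, the norms of the projections of $\tilde z,\tilde z'$ on ${\rm span}(v,v')$;
\item $z_\perp,z'_\perp$, the projections of $z,z'$ on the orthogonal complement of this span.
\end{itemize}

\emph{Step 1: the second moment.} For $x,y$ in a $d$-dimensional space and $|r|<1$, let
\[
M_r(x,y)=(1-r^2)^{-d/2}\exp\Big(-\frac{r^2\|x\|^2+r^2\|y\|^2-2r\ip xy}{2(1-r^2)}\Big)
\]
be the Mehler kernel. As a function of $x$, it is the density of $\Nc(ry,(1-r^2)I_d)$ with respect to $\Nc(0,I_d)$. It is at most $(1-r^2)^{-d/2}e^{\|y\|^2/2}$. If $N,N'$ have cross-covariance $r'I_d$, then $\E[M_r(N,y)M_r(N',y')]=M_{r^2r'}(y,y')$.

Given $(v,z,\lambda)$, the density of $A^*$ with respect to $\mu_v$ is $M_\vartheta(P_{v^\perp}A^\top\lambda,\tilde z)$, computed in the space $v^\perp$. This is a bounded continuous function of $A$.

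Approximate $\mu_v$ by the law with independent rows $\Nc(0,I_n-(1-\tau^2)vv^\top/\|v\|^2)$, where $\tau\downarrow0$. Let $\Lc_{v,\tau}$ be its density with respect to $\mu$. The measure $\Lc_{v,\tau}\Lc_{v',\tau}\,d\mu$ has total mass $(1-(1-\tau^2)^2a^2)^{-m/2}\le(1-a^2)^{-m/2}$. After normalization, it converges weakly to $\mu$ conditioned on $Av=Av'=0$. Under this limit, $A^\top\lambda$ and $A^\top\lambda'$ are standard Gaussian on ${\rm span}(v,v')^\perp$, with correlation $\ip\lambda{\lambda'}$. Hence the inner product in $L^2(\mu)$ of the two approximating densities tends to $(1-a^2)^{-m/2}\Kc$ after averaging over $\lambda,\lambda'$, where
\[
\Kc=n^2e^{-(n^2-1)(\zeta^2+\zeta'^2)/2}\ \E_{\lambda,\lambda'}M_{\vartheta^2\ip\lambda{\lambda'}}(z_\perp,z'_\perp)
\]
and the last kernel is taken in dimension $n-2$.

Step 3 shows that $(1-a^2)^{-m/2}$ is integrable on $\Ec\cap\Ec'$. We may therefore use dominated convergence, together with lower semicontinuity of the $L^2$ norm under weak convergence. It remains to prove that
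\begin{equation}\label{eq:goal}
\E\big[\ind_{\Ec\cap\Ec'}(1-a^2)^{-m/2}\Kc\big]\le Ct^2n^{-3}.
\end{equation}

\emph{Step 2: averaging over $\lambda,\lambda'$.} We work on $\Ec\cap\Ec'$. The kernel in $\Kc$ is at most $(en)^n$. So $\Kc\le e^{-n^2/5}$ if $\zeta^2+\zeta'^2>1$.

Suppose that $\zeta^2+\zeta'^2\le1$. Put $s=(\|z_\perp\|^2+\|z'_\perp\|^2)/2$ and $\varrho=\ip{z_\perp}{z'_\perp}/s$. Then $s\in[n-m+1,n-m+4]$. The variable $r=\vartheta^2\ip\lambda{\lambda'}$ has density at most $2\sqrt n(1-r^2)^{(m-3)/2}$, so
\[
\E_{\lambda,\lambda'}M_r(z_\perp,z'_\perp)\le2\sqrt n\int_{-1}^1\exp\Big(s\Big[\Psi(r)-\frac{r^2-r\varrho}{1-r^2}\Big]\Big)dr,\qquad \Psi(r):=-\tfrac12\ln(1-r^2).
\]
With $y_\pm=(1\pm\varrho)/(1\pm r)$, the bracket equals $\Psi(\varrho)-\frac12\sum_\pm(y_\pm-1-\ln y_\pm)$. One of $y_\pm$ is at most $1-|\varrho-r|/2$, so the bracket is at most $\Psi(\varrho)-(\varrho-r)^2/16$. Integrating gives
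\begin{equation}\label{eq:K}
\Kc\le Cn^2e^{-n^2(\zeta^2+\zeta'^2)/4}(1-\varrho^2)^{-(n-m+4)/2}.
\end{equation}

\emph{Step 3: large overlaps.} Condition on $\tilde x$ and fix the set $I$. On $\Ec$, we compare the law of $(v_I,z)$ with the reference law $\Nc(0,\alpha)^{\otimes I}\otimes\Nc(0,1-\alpha)^{\otimes n}$. By Bayes' rule, an active coordinate contributes a density ratio of at most
\[
\frac ST\exp\Big(\frac{\tilde x_i}{T^2}\Big(v_i-\frac{\alpha z_i}{1-\alpha}\Big)\Big).
\]
A frozen coordinate contributes at most $\phi_1(z_i)/\phi_{1-\alpha}(z_i)\le e^{z_i^2/(2-2\alpha)}$. By the definition of $\Ec$ and the Cauchy--Schwarz inequality, the product of these ratios is at most $e^{o_T(1)n}$. The number of possible sets $I$ is also $e^{o_T(1)n}$. The same holds for the second copy.

Under the reference laws, $v_I,v'_{I'},z,z'$ are independent and isotropic. Thus $|a|$ is bounded by a copy of $|\omega_{|I'|}|$. Given $(v,v')$, $|\varrho|$ is bounded by a copy of $|\omega_{n-2}|$. Multiplying their densities by $(1-\omega^2)^{-m/2}$ and $(1-\omega^2)^{-(n-m+4)/2}$ leaves the exponents $(|I'|-3-m)/2$ and $(m-9)/2$. For large $T$ and $n$, both exceed $\alpha(1-\alpha)n/4$.

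It follows that $\E[\ind_{\Ec\cap\Ec'}(1-a^2)^{-m/2}]\le e^{n}$. This gives the integrability used in Step 1, and shows that the case $\zeta^2+\zeta'^2>1$ is negligible. It also follows that, for any $\rho_0>0$, the remaining part of the region $\max(|a|,|\varrho|)>\rho_0$ contributes to \eqref{eq:goal} at most
\[
Cn^3e^{o_T(1)n}(1-\rho_0^2)^{\alpha(1-\alpha)n/4}.
\]
Step 4 chooses $\rho_0\le1/10$ depending only on $\alpha$. For large $T$, this contribution is then exponentially small.

\emph{Step 4: small overlaps.} We may now assume that $|a|,|\varrho|\le\rho_0$ and $\zeta^2+\zeta'^2\le1$. Split this region into cells according to the values of
\[
a_1=\frac{\lfloor\ip v{v'}\rfloor}{\delta_1n},\qquad a_2=\frac{\lfloor\ip z{z'}\rfloor}{\delta_2n}.
\]
Then $a=a_1+O(1/n)$ and $\varrho=a_2+O(1/n)$. Fix a cell and put
\[
q=\delta_1a_1+\delta_2a_2,\qquad \Delta_1=a_1-a_2,\qquad \kappa=\delta_1\delta_2,\qquad u=(\ip z{v'},\ip{z'}v).
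\]
We have $|\ip z{v'}|\le\zeta\sqrt n+2t$, and similarly for $\ip{z'}v$. Since $\Psi''\le1.2$ on $[-0.2,0.2]$, we also have $\delta_1\Psi(a_1)+\delta_2\Psi(a_2)\le\Psi(q)+0.6\kappa\Delta_1^2$. So \eqref{eq:K} gives
\begin{equation}\label{eq:cell}
(1-a^2)^{-m/2}\Kc\le Cn^2\exp\big(-n\|u\|^2/8+n\Psi(q)+0.6\,n\kappa\Delta_1^2\big).
\end{equation}

The term $n\Psi(q)$ is cancelled by a change of measure. Here we use that $\xi$ and $\xi'$ are exactly Gaussian and independent of $\tilde x$. Let $\P_q$ be the i.i.d.\ law under which $\xi_i,\xi_i'$ have correlation $q$ and remain independent of $\tilde x_i$. Under $\P_q$, the other variables of each copy keep their conditional laws given $(\tilde x_i,\xi_i)$ and $(\tilde x_i,\xi'_i)$, respectively, and the copies are conditionally independent. On the cell, $\|\xi\|^2$ and $\|\xi'\|^2$ are $n+O(1)$, and $\ip\xi{\xi'}=qn+O(1+\|u\|)$. Therefore
\begin{equation}\label{eq:change}
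\frac{d\P}{d\P_q}=\frac1{M_q(\xi,\xi')}=\exp\big(-n\Psi(q)+O(1+\|u\|)\big).
\end{equation}

Next we show that the cell is unlikely under $\P_q$. Let $\bar v=v-\delta_1\xi=\delta_2v-\delta_1z$. By \eqref{eq:mom}, $\E\bar v_i\xi_i=0$, and hence $\E_q\bar v_i\xi'_i=q\E\bar v_i\xi_i=0$. With $\pi(q)=\E_q\bar v_i\bar v'_i$, the variables
\[
Y_{1i}=\bar v_i\xi'_i+\bar v'_i\xi_i,\qquad Y_{2i}=\bar v_i\bar v'_i-\pi(q)
\]
are therefore centered under $\P_q$. Put $\Delta_2=\delta_2a_1+\delta_1a_2-\pi(q)/\kappa$. Expanding the inner products shows that, on the cell,
\begin{equation}\label{eq:sums}
\sum_iY_{1i}=2n\kappa\Delta_1+O(1+\|u\|),\qquad \sum_iY_{2i}=n\kappa\Delta_2+O(1+\|u\|).
\end{equation}

As $T\to\infty$, the difference between $\bar v_i$ and $V_i-\alpha\xi_i$ tends to zero in $L^4$. The latter variable is Gaussian with variance $\alpha(1-\alpha)$. It is independent of $\xi_i$ and has correlation $O(1/T)$ with $\tilde x_i$. This has two consequences.

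First, expanding $\E[\bar v_i\mid\tilde x_i,\xi_i]$ in Hermite polynomials of $\xi_i$ gives $\pi(q)=\sum_j\pi_jq^j$, where $\pi_j\ge0$ and
\[
\sum_j\pi_j=\E\big(\E[\bar v_i\mid\tilde x_i,\xi_i]\big)^2=o_T(1).
\]
So $\pi$ and $\pi'$ are $o_T(1)$ uniformly on $[-1/2,1/2]$.

Second, as $T\to\infty$ and $q\to0$, the covariance of $(Y_{1i},Y_{2i})$ approaches ${\rm diag}(2\kappa,\kappa^2)$. These variables have uniformly subexponential tails, since $|\bar v_i|\le|V_i|+|\xi_i|$. By Taylor's formula, there is a $\rho_0\le1/10$, depending only on $\alpha$, such that for large $T$ and every cell,
\begin{equation}\label{eq:mgf}
\ln\E_qe^{\Delta_1Y_{1i}+\Delta_2Y_{2i}}\le1.1\big(\kappa\Delta_1^2+\kappa^2\Delta_2^2/2\big).
\end{equation}

Let $\tilde\P$ be the i.i.d.\ law obtained by tilting $\P_q$ by $e^{\Delta_1Y_{1i}+\Delta_2Y_{2i}}$. Combine \eqref{eq:cell}--\eqref{eq:mgf}. The coefficient of $n\kappa\Delta_1^2$ is $0.6-2+1.1=-0.3$, and that of $n\kappa\Delta_2^2$ is $-1+0.55\kappa<-0.3$. The contribution of the cell to \eqref{eq:goal} is therefore at most
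\[
Cn^2e^{-0.3n\kappa(\Delta_1^2+\Delta_2^2)}\ \tilde\E\big[\ind_{\Ec\cap\Ec'\cap{\rm cell}}\,e^{-n\|u\|^2/16}\big].
\]

Under $\tilde\P$, the vector $(v_i,z_i,v'_i,z'_i)$ satisfies the hypothesis of Lemma~\ref{lem:local} uniformly over cells. To see this, consider the event that both copies are active and $|\tilde x_i|\le1$. Among the ten entries of the Gram matrix of $(v,z,v',z')$, six are confined to unit intervals, two are confined to $[-t,t]$, and two form $u$. By Lemma~\ref{lem:local}(a), the last expectation is at most $Cn^{-5}t^2n^{-1}$.

Finally, $(a_1,a_2)\mapsto(\Delta_1,\Delta_2)$ is a bounded linear map of determinant one plus a map with Lipschitz constant $o_T(1)$. The points $(\Delta_1,\Delta_2)$ of different cells are thus $1/(Cn)$-separated, so
\[
\sum_{\rm cells}e^{-0.3n\kappa(\Delta_1^2+\Delta_2^2)}\le Cn .
\]
The total is at most $Cn^2\cdot n\cdot t^2n^{-6}$, which proves \eqref{eq:goal}. \hfill\IEEEQED

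\subsection{Proof of Theorem~\ref{thm:finite}}

An affine change of the alphabet multiplies $\epsilon$ and $\sigma$ by constants, and noise can always be added. After enlarging $c$, it therefore suffices to find a source with a finite alphabet in $\R$.

Fix $\alpha\in(\delta,1)$, and put $\sigma=n^{-c}$, $t=n^{-c-2}$ and $l=\lceil n^{1/3}\rceil$. The reduction below has polynomial size, with an exponent that depends only on $c$; the parameters $k$ and $T$ affect only constant factors. Choose $c^*$ so large that this size is at most $l^{c^*}$ and that $\beta:=l^{-c^*}\le tn^{-3}$. Let $k$ be given by Assumption~\ref{as:sparse} for $c^*$. Then take $T$ large, so that in particular $\delta_1>\delta$. We use the source of Section~\ref{sec:finite}, with $m=\lfloor\delta_1n\rfloor$ and $\epsilon=\sqrt{\alpha/k}/5$.

Suppose that some decoder has $\P(\err\le\epsilon)\to1$ along a subsequence. We work along this subsequence.

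\emph{The reduction.} The input consists of $n$ samples $(\theta_i,b_i)$ of $k$-sparse LWE with noise $\beta$. The lifting in the second step follows \cite{GVV22}.
\begin{enumerate}
\item Put each $i$ in $I$ independently with probability $p$. For $i\notin I$, draw $(\tilde x_i,z_i)$ from the law of a frozen sample, and set $r_i=Q(\tilde x_i)$.
\item For $i\in I$ and $j\le l$, draw $G_{ij}$ from $f$ conditioned on $G_{ij}\equiv h_0\theta_{ij}\pmod{h_0}$.
\item For $i\in I$, draw $(R_i,z_i)$ from the law of an active sample, and set $r_i=\lfloor R_i+hb_i\rceil-hb_i$.
\item Form $W\in\R^{m\times n}$ by taking its columns in $I$ to be $\mathsf W(G,|I|-1)$ and its other columns to be independent standard Gaussian. Abort if $|I|<m+l$.
\item With a uniform unit vector $\lambda$ and an independent $W'\sim\mu$, set
\[
A=\sqrt{1-t^2}\,\Big[\vartheta\lambda z^\top+\big(I_m-(1-n^{-1})\lambda\lambda^\top\big)W\Big]+tW',\qquad y=Ar+\sigma N .
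\]
\item Give the decoder as many rows of $(A,y)$ as it uses, and let $\hat x$ be its output. Solve $\sqrt{\alpha/k}\,G\hat w\approx(\hat x-r)_I$ by least squares, and round $\hat w$ to integers.
\end{enumerate}

For the analysis, define $v_I=\sqrt{\alpha/k}\,Gw$, $v_{I^c}=0$, $\tilde x_I=R_I+v_I$ and $x=Q(\tilde x)$. By Lemma~\ref{lem:f}, the entries of $G$ are i.i.d.\ with density $f$. Hence $\mathcal D=(\tilde x,v,z,I)$ has exactly the law in Proposition~\ref{prop:plant}. Also $Wv=0$. We condition on $\Ec$. Events of probability $o(tn^{-3/2})$ remain negligible after this conditioning.

\emph{The measurements are correct.} For $i\in I$, we have $hb_i\equiv v_i+he_i\pmod h$, and so
\[
r_i=\lfloor\tilde x_i+he_i\rceil-v_i-he_i .
\]
Since $\tilde x_i$ is uniform modulo $h$, adding $he_i$ changes its rounding with probability at most $\beta$. Outside an event of probability $n\beta$, we thus have $x-r=v+he_I$, with $e_I$ extended by zeros. With high probability, $\|A\|\le C\sqrt n$, and then
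\[
\|A(x-r)\|\le|\ip zv|+t\|W'v\|+h\|A\|\|e\|\le Cn(t+\beta)=o(\sigma).
\]
Replacing $y$ by $Ax+\sigma N$ therefore costs $o(1)$ in total variation. Next, $\|z-\tilde z\|\le t/\sqrt m$. Because of the term $tW'$, replacing $z$ by $\tilde z$ in $A$ also costs $o(1)$. After this, $A=\sqrt{1-t^2}A^*+tW'$, where $A^*$ is given by \eqref{eq:Astar} with the matrix $W$ of the reduction.

\emph{The columns of $G$ are hidden.} We compare the law of $W$ given $(\mathcal D,w)$ with $\mu_v$. Append independent Gaussian columns to $G$ until it has $l'=\lfloor(1-\alpha)n/2\rfloor$ columns. This is allowed because $l'+m\le|I|$ on $\Ec$. Only the column span matters, so any group of columns may be multiplied by an orthogonal matrix.

First replace the $l-k$ original columns outside the support of $w$ by Gaussian columns, one at a time. They are independent of $\mathcal D$, and the first three moments of $f$ are Gaussian. Apply Lemma~\ref{lem:hide} to one such column together with the appended columns, with $j=1$, $s=4$ and $\chi_i=\Lambda-1$. With $\omega=\omega_{l'-l+1}$, it gives
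\[
\|\Lc\|_{L^2}^2-1\le\E\big[n\omega^4e^{n(\Lambda-1)\omega^2}\big]\le C/n
\]
for large $T$, by the Cauchy--Schwarz inequality and \eqref{eq:cos}. All these replacements together cost $O(l/\sqrt n)=o(1)$ in total variation.

Next rotate the $k$ columns in the support of $w$ so that one of them is $v_I/\sqrt\alpha$. Given $\mathcal D$, the other $k-1$ entries in row $i$ have mean zero, by exchangeability. Their density with respect to $\Nc(0,I_{k-1})$ is at most
\[
1+\chi_i:=\Lambda\phi_\alpha(v_i)/F(v_i).
\]
Put $\chi_i=0$ for $i\notin I$, so that $\E\chi_i\le\Lambda-1$. Apply Lemma~\ref{lem:hide} with $j=k-1$ and $s=2$ to all columns except $v_I/\sqrt\alpha$. The resulting density $\Lc_{\mathcal D}$ satisfies
\[
\E\big[\ind_\Ec\|\Lc_{\mathcal D}\|_{L^2}^2\big]\le\E_O\big[e^{n(\Lambda-1)\|O\|^2}\P_O(\Ec)\big],
\]
where $\P_O$ is the i.i.d.\ law of $\mathcal D$ tilted by $1+\chi_i\|O\|^2$. In each coordinate, the tilted law is at least $1/\Lambda$ times the original one. Lemma~\ref{lem:local}(a) thus gives $\P_O(\Ec)\le C\P(\Ec)$, uniformly in $O$. Bounding $\|O\|^2$ by the sum of its squared entries and using Jensen's inequality and \eqref{eq:cos}, we get, for large $T$,
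\[
\E e^{n(\Lambda-1)\|O\|^2}\le\E e^{n(\Lambda-1)k^2\omega_{l'-1}^2}\le2 .
\]
Hence $\E[\|\Lc_{\mathcal D}\|_{L^2}^2\mid\Ec]\le C$. Once all columns other than $v_I/\sqrt\alpha$ are Gaussian, $W$ has law $\mu_v$.

\emph{Conclusion.} If $\tilde x$ and $A^*\sim\mu$ were independent, then $(A,Ax+\sigma N)$ would be a genuine CS instance. The decoder would fail with some probability $p_n\to0$. Apply the Cauchy--Schwarz inequality twice, once with $\Lc_{\mathcal D}$ and once with the density in Proposition~\ref{prop:plant}. In the reduction, this gives
\[
\P\big(\|\hat x-x\|>\epsilon\sqrt n\ \big|\ \Ec\big)\le Cp_n^{1/4}+o(1)\to0 .
\]

The entries of $G$ are bounded, centered and i.i.d.\ with variance one, and $l=o(n)$. So its smallest singular value exceeds $\sqrt n/2$ except with exponentially small probability \cite[Theorem 5.39]{Ver}. When the decoder succeeds, we therefore have
\[
\|\hat w-w\|\le2\epsilon\sqrt{k/\alpha}+o(1)<1/2 .
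\]
The reduction thus finds $w$ with probability at least $\P(\Ec)/2\ge l^{-c^*}$, for infinitely many $l$. This contradicts Assumption~\ref{as:sparse}. \hfill\IEEEQED

\subsection{Proof of Proposition~\ref{prop:level}}

Fix any constant $c_1$. We first show that either assumption provides CLWE samples of dimension at most $\sqrt n$, frequency at most $\sqrt D$ and noise at most $D^{-c}$ that circuits of size $n^{c_1}$ cannot distinguish from null samples with advantage $n^{-c_1}$. The secret need not be uniform.

Under Assumption~\ref{as:clwe}, take $l=\lfloor\min(D,n)^{1/2}\rfloor$, noise $l^{-4c^2}$ and $K\ge4/\epsilon_0$. Then $2^{l^{\epsilon_0}}$ exceeds every power of $n$.

Under Assumption~\ref{as:sparse}, take $l=\lfloor\sqrt n\rfloor$ and $K=3$. A distinguisher for sparse LWE finds the secret with polynomial overhead. Indeed, permuting coordinates at random makes its advantage the same for all $w$. Resampling coordinate $j$ of every $\theta$ produces null samples if $w_j=1$, and leaves the law unchanged if $w_j=0$. Repetition tells these cases apart. So, for suitable $k$, sparse LWE samples cannot be distinguished from null samples. Now replace each $\theta_j$ by a standard Gaussian $g_j$ conditioned on $g_j\log n\equiv\theta_j\pmod1$. The law of $\Nc(0,\log^2n)$ modulo one is within $n^{-\omega(1)}$ of uniform. Up to this error we obtain CLWE samples with secret $w/\sqrt k$ and frequency $\sqrt k\log n\le\sqrt D$, as in \cite{GVV22}.

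We now turn $n$ such samples into a CS instance. Put $\kappa=(1+\beta^2)^{-1/2}$, and draw $B>0$ with $B^2\sim{\rm Beta}(\frac{n-m}2,\frac m2)$. Then $B\ge1/C$ except with exponentially small probability. The frequency can be raised by appending a Gaussian coordinate and adding a multiple of it to the label. The noise can be raised directly. So we may assume that the samples form a standard Gaussian matrix $G$ with $n$ rows, and that the label vector is
\[
b=\kappa D(u+\beta e)\bmod1,\qquad u=BGw,\quad\|w\|=1,\quad e\sim\Nc(0,I_n).
\]

Let $A=\mathsf W(G,n)$, and let $z$ be standard Gaussian on the row space of $A$. By rotation invariance, $A\sim\mu$, and given $A$ the direction of $u$ is uniform in $\ker A$. The squared norm of $u$ is independent of both, with law $B^2\chi^2_n=\chi^2_{n-m}$. Hence $u+z\sim\Nc(0,I_n)$ is independent of $A$. It follows that
\[
N'=\kappa(u+z+\beta e),\qquad N=\kappa(\beta(u+z)-e)
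\]
are independent standard Gaussian vectors, independent of $A$, and $N'+\beta N=(u+z)/\kappa$.

From $b+\kappa Dz\bmod1$, compute the vector $U\in[-\frac1{2D},\frac1{2D})^n$ with $DU\equiv-(b+\kappa Dz)\pmod1$. Output $A$ and
\[
A(z/\kappa+U)=A(N'+U+\beta N).
\]
For CLWE labels, $b+\kappa Dz\equiv DN'$, so $N'+U$ is $N'$ rounded to multiples of $1/D$. It equals $X_D$ unless clipping occurs, which has probability $n^{-\omega(1)}$. For null labels, $U$ has the law of $U_D$ and is independent of $(A,N,N')$. A distinguisher for the two laws in the proposition would therefore contradict the first paragraph, for large enough $c_1$. \hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:main}}

For $j\ge1$, let $X^{(j)}$ and $\epsilon_j$ be given by Theorem~\ref{thm:finite} with $\delta=j/(j+1)$ and $c=j$. Let $M_j$ be the alphabet size of $X^{(j)}$, and put $b_j=j(M_1+\dots+M_j)$. Consider the i.i.d.\ source with marginal
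\[
X=X^\flat+\sum_{j\ge1}2^{-b_j}X^{(j)} .
\]
If $b_J\le b<b_{J+1}$, the range of the second sum is covered by $M_1\cdots M_J\le2^{b/J}$ intervals of length $2^{-b}$. So $X$ has box dimension at most $4K/L$, which is at most $d$ for large $L$. The source is bounded, and rescaling it to $[0,1]$ does not affect recovery.

Suppose that an efficient decoder recovers $X$ at a rate $\delta<1$. Write $X=X^{\rm top}+X^{\rm deep}$. By \eqref{eq:deep}, for every fixed $\epsilon>0$, the output satisfies $\|\hat X-X^{\rm top}\|\le\epsilon\sqrt n$ with probability tending to one.

The vector $X^{\rm top}$ can be sampled efficiently to any polynomial number of digits, since $M_j\le b_j$. An efficient test that receives $(A,AX^{\rm deep})$ can therefore sample $X^{\rm top}$, run the decoder and check this event. By Proposition~\ref{prop:noise}, the event still has probability tending to one when the decoder is given
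\begin{equation}\label{eq:fake}
A(X^{\rm top}+X^*+s_{j_0}N).
\end{equation}

Fix $j$, and suppose that we are given $A$ and $AX^{(j)}+n^{-j}N'$. Multiply the measurements by $2^{-b_j}$. Sample $X^*$ and the other terms of $X^{\rm top}$, and add their images under $A$. Finally, add Gaussian noise with covariance
\[
s_{j_0}^2AA^\top-4^{-b_j}n^{-2j}I_m,
\]
which is positive definite with high probability by \eqref{eq:deep}. The result has the law of \eqref{eq:fake}, jointly with $A$ and the terms of $X^{\rm top}$.

Run the decoder, subtract the sampled terms of $X^{\rm top}$, and multiply by $2^{b_j}$. Taking $\epsilon=2^{-b_j}\epsilon_j$, we obtain $X^{(j)}$ with error at most $\epsilon_j$, with probability tending to one. For large $n$, this new decoder has size $n^{c'}$, where $c'$ does not depend on $j$. Any $j\ge c'$ with $j/(j+1)\ge\delta$ contradicts Theorem~\ref{thm:finite}. \hfill\IEEEQED

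\subsection{Proof of Theorem~\ref{thm:lattice}}

Let $E_j=2^{2^j}$, and consider the i.i.d.\ source with marginal
\[
X=X^\flat+\sum_{j\ge1}E_j^{-L}X_{E_j}.
\]
The first $J$ terms of the second sum take at most $3^J2^{2^{J+2}}$ values. The rest sum to at most $2E_{J+1}^{1-L}$ in absolute value. So $X$ has box dimension at most $4K/L+4/(L-1)$, which is at most $d$ for large $L$. Since a decoder may ignore rows, we can assume that $m=\lfloor\delta n\rfloor\ge n/2$.

Let $i$ be the least index with $E_i\ge(\log n)^K$, and put $D=E_i\le(\log n)^{2K}$. Let $J$ be the least index with $E_{J+1}\ge n$. Write $X=X^{\rm top}+X^{\rm low}$, where
\[
X^{\rm low}=X^{\rm deep}+\sum_{j=i}^JE_j^{-L}X_{E_j}.
\]
Proposition~\ref{prop:noise} replaces $X^{\rm deep}$ by a vector with a Gaussian component of scale $s_{j_0}\ge E_{J+1}^{-L}$. Then apply Proposition~\ref{prop:level} for $j=J,J-1,\dots,i$, with $\beta=E_j^{-L}$. This shows that $(A,AX^{\rm low})$ is indistinguishable from $(A,A(X^{**}+D^{-L}N))$, for some $X^{**}$ independent of $(A,N)$.

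Given an efficient decoder, consider the following test of a pair $(A,y)$. Sample $X^{\rm top}$ and run the decoder on $y+AX^{\rm top}$. Round each coordinate of $D^L(\hat X-X^{\rm top})$ to the alphabet of $X_D$, obtaining a vector $\bar x$. Accept if
\[
\|D^Ly-A\bar x\|\le D^{-5}n .
\]

First let $y=AX^{\rm low}$. By \eqref{eq:deep} and $L\ge9$, each coordinate of $D^LX^{\rm low}-X_D$ is at most $D^{-6}$ in absolute value. If $\err\le D^{-L-6}$, then $\|\bar x-X_D\|\le4D^{-6}\sqrt n$. The residual is then at most $5\|A\|D^{-6}\sqrt n$, and the test accepts whenever $\|A\|\le3\sqrt n$.

Now let $y=A(X^{**}+D^{-L}N)$. For typical $A$, the conditional density of $D^Ly$ is at most $(C/\sqrt n)^m$. So any ball of radius $D^{-5}n$ has probability at most $(CD^{-5})^m$. There are at most $(3D^2)^n$ possible vectors $\bar x$. The test therefore accepts with probability at most
\[
(3D^2)^n(CD^{-5})^{n/2}+o(1)\to0 .
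\]

Indistinguishability now gives $\P(\err\le D^{-L-6})\to0$. After rescaling the source to $[0,1]$, the theorem holds with $a=2K(L+6)+1$. \hfill\IEEEQED

\section{Conclusions}\label{sec:conc}

The ID bounds the rate at which a universal decoder can recover a source from Gaussian measurements. Under Assumption~\ref{as:sparse}, it gives no nontrivial bound on the rate needed by an efficient decoder, even for a known memoryless source. An efficient universal scheme must therefore restrict the class of sources or use other measurement matrices.

Three questions remain open. Theorems~\ref{thm:finite} and~\ref{thm:main} bound the failure probability away from zero, but do not show that it tends to one. From worst-case lattice hardness we obtain only the vanishing floor of Theorem~\ref{thm:lattice}. Finally, our sources are built for the reduction, and the method does not locate the computational threshold of a prescribed source such as the Bernoulli--Gaussian one.

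\appendices
\section{Proofs of the auxiliary lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
The law of $\Gamma_j$ dominates a multiple of the Wishart law with $j$ degrees of freedom, restricted to matrices of small trace. That law has a positive continuous density on positive definite matrices. So the law of $\Gamma_j$ is a mixture that gives weight $\kappa_1>0$ to the uniform law on a cube. The weight and the cube depend only on $j$ and $\kappa_0$.

Split the $n$ terms into groups of $j$. Condition on the mixture component of each group, on the values of the nonuniform groups, and on the leftover terms. Then $\Gamma_n$ is a constant plus a sum of $n_1$ independent uniform vectors, and $n_1\ge\kappa_1n/(2j)$ except with exponentially small probability.

By the local limit theorem for densities \cite[Section XV.5]{Feller}, this sum has density at most $Cn^{-d/2}$ everywhere, which proves (a). For any fixed $C'$, its density is at least $n^{-d/2}/C$ within distance $C'\sqrt n$ of its mean. By Chebyshev's inequality, for large $C'$ the conditional mean of $\Gamma_n$ is within $C'\sqrt n/2$ of $\E\Gamma_n$ with probability at least $1/2$. This proves (b).
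\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hide}]
Let $\Omega_1$ consist of the first $j$ rows of $\Omega$. At a matrix with rows $g_i^\top$, the density is $\E_\Omega\prod_i\psi_i(\Omega_1g_i)$. With an independent copy $\Omega'$, we thus have
\[
\|\Lc\|_{L^2}^2=\E_{\Omega,\Omega'}\prod_i\E_N\big[\psi_i(\Omega_1N)\psi_i(\Omega'_1N)\big].
\]
The cross-covariance $\Omega_1\Omega_1'^\top$ has the law of $O$. Expand $\psi_i$ in Hermite polynomials. The constant term is one, and the terms of degrees $1,\dots,s-1$ vanish. The component of degree $d$ contributes at most $\|O\|^d$ times its squared norm. The squared norms of the nonconstant components sum to $\E\psi_i^2-1\le\chi_i$. Each factor therefore lies in $[0,1+\chi_i\|O\|^s]$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{WV} Y. Wu and S. Verd\'u, ``R\'enyi information dimension: Fundamental limits of almost lossless analog compression,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
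\bibitem{JP} S. Jalali and H. V. Poor, ``Universal compressed sensing,'' arXiv preprint, 2014.
\bibitem{GS} Y. Gutman and A. \'Spiewak, ``Optimal compressed sensing for mixing stochastic processes,'' arXiv:2507.23175, 2025.
\bibitem{BD} D. Baron and M. F. Duarte, ``Universal MAP estimation in compressed sensing,'' in \emph{Proc. Allerton Conf.}, 2011.
\bibitem{ZBD} J. Zhu, D. Baron, and M. F. Duarte, ``Recovery from linear measurements with complexity-matching universal signal estimation,'' \emph{IEEE Trans. Signal Process.}, vol. 63, 2015.
\bibitem{KMSSZ} F. Krzakala, M. M\'ezard, F. Sausset, Y. Sun, and L. Zdeborov\'a, ``Statistical-physics-based reconstruction in compressed sensing,'' \emph{Phys. Rev. X}, vol. 2, 2012.
\bibitem{CMW} M. Celentano, A. Montanari, and Y. Wu, ``The estimation error of general first order methods,'' in \emph{Proc. COLT}, 2020.
\bibitem{GKZ} D. Gamarnik, E. C. K{\i}z{\i}lda\u{g}, and I. Zadik, ``Inference in high-dimensional linear regression via lattice basis reduction and integer relation detection,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, 2021.
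\bibitem{BB} M. Brennan and G. Bresler, ``Reducibility and statistical-computational gaps from secret leakage,'' in \emph{Proc. COLT}, 2020.
\bibitem{GVV24} A. Gupte, N. Vafa, and V. Vaikuntanathan, ``Sparse linear regression and lattice problems,'' arXiv:2402.14645, 2024.
\bibitem{DG} T. Dean and A. Goldsmith, ``Physical-layer cryptography through massive MIMO,'' arXiv:1310.1861, 2013.
\bibitem{SS} A. Sakzad and R. Steinfeld, ``Comments on `Physical-layer cryptography through massive MIMO','' arXiv:2001.02632, 2020.
\bibitem{Li} Y. Li, ``Has MIMO decoding been proved hard from lattice problems?'' arXiv:2609.05013, 2026.
\bibitem{Regev} O. Regev, ``On lattices, learning with errors, random linear codes, and cryptography,'' \emph{J. ACM}, vol. 56, 2009.
\bibitem{Ver} R. Vershynin, ``Introduction to the non-asymptotic analysis of random matrices,'' in \emph{Compressed Sensing: Theory and Applications}. Cambridge Univ. Press, 2012.
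\bibitem{BRST} J. Bruna, O. Regev, M. J. Song, and Y. Tang, ``Continuous LWE,'' in \emph{Proc. STOC}, 2021.
\bibitem{GVV22} A. Gupte, N. Vafa, and V. Vaikuntanathan, ``Continuous LWE is as hard as LWE \& applications to learning Gaussian mixtures,'' in \emph{Proc. FOCS}, 2022.
\bibitem{Val} G. Valiant, ``Finding correlations in subquadratic time, with applications to learning parities and the closest pair problem,'' \emph{J. ACM}, vol. 62, 2015.
\bibitem{ASSVV} S. Agrawal, S. Saha, N. I. Schwartzbach, A. Vanukuri, and P. N. Vasudevan, ``$k$-SUM in the sparse regime,'' arXiv:2304.01787, 2023.
\bibitem{BM} M. Bayati and A. Montanari, ``The dynamics of message passing on dense graphs, with applications to compressed sensing,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{KZ} F. Krzakala and L. Zdeborov\'a, ``Hiding quiet solutions in random constraint satisfaction problems,'' \emph{Phys. Rev. Lett.}, vol. 102, 2009.
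\bibitem{DJM} D. L. Donoho, A. Javanmard, and A. Montanari, ``Information-theoretically optimal compressed sensing via spatial coupling and approximate message passing,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{DKS} I. Diakonikolas, D. M. Kane, and A. Stewart, ``Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures,'' in \emph{Proc. FOCS}, 2017.
\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, vol. II, 2nd ed. Wiley, 1971.
\end{thebibliography}

\end{document}
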